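\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{\bf Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\ag}{\hat{\mathfrak g}}
\newcommand{\aI}{\hat I}
\newcommand{\aW}{\widehat W}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\B}{\mathbf B}
\newcommand{\bL}{\mathbf L}
\newcommand{\Y}{\mathbf Y}
\newcommand{\X}{\mathbf X}
\newcommand{\F}{\mathsf F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sh}{\operatorname{sh}}

\begin{document}

\title[Simple crystals of types ADE arising from translations]
{A combinatorial realization and classification of simple crystals of types ADE arising from translations}
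\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize every simple crystal of type $A_n^{(1)}$ $(n\ge2)$, $D_n^{(1)}$ or $E_n^{(1)}$ inside the crystal of the quantum nilpotent subalgebra of a translation, and we determine which crystals occur. The operator $\te_0$ adds $1$ to a single Lusztig coordinate, after conjugation by a deformed translation. Simple crystals correspond bijectively to $n$-tuples of simple crystals of type $A_1^{(1)}$ that commute with all Kirillov--Reshetikhin (KR) crystals. The family contains models for the KR crystals at all nodes and for their tensor products, and it is strictly larger in every type. For a minuscule node $r$, we also show that $\ve_r^*$ is the first row of a shape given by an analog of the RSK correspondence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be a simply-laced simple Lie algebra with nodes $I=\{1,\dots,n\}$, and let $\ag$ be its untwisted affinization. Akasaka and Kashiwara \cite{AK} singled out a class of finite $\ag$-crystals, the \emph{simple crystals}, which is closed under tensor products. The standard examples are the Kirillov--Reshetikhin (KR) crystals $B^{r,s}$.

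Let $\B^J$ be the crystal of the quantum nilpotent subalgebra attached to the translation by $-\varpi_r$. For a minuscule node $r$ in types $E_6$ and $E_7$, Jang \cite{Jang} proved that
\begin{equation}\label{eq:jang}
 B^{r,s}\cong\{\,c\in\B^J\mid \ve_r^*(c)\le s\,\},\qquad \te_0c=c+\mathbf 1_\theta ,
\end{equation}
up to a shift of weights, where $\theta$ is the highest root. Types $A$ and $D$ had been treated in \cite{Kw13,JK19}, and Jang and Scrimshaw \cite{JSc} have extended \eqref{eq:jang} to the nodes in the orbit of $0$ in all affine types. All these crystals are irreducible as $\g$-crystals. For $s=1$ and arbitrary nodes, a uniform model is given in \cite{LNSSS}.

In this paper we extend \eqref{eq:jang} to \emph{all} simple crystals of types ADE, and we classify them.

We now describe the result. We use a set $\bL$ of Lusztig data on the roots $\alpha+k\delta$ with $\alpha>0$ and $k\in\Z$. Its half $\B^+$, where $k\ge0$, is the union of the crystals of all antidominant translations. Its other half $\B^-$ is given by $k<0$. If $t$ is the translation by $-\varpi_r$, then $\B^J=\B^+\cap t\B^-$. Let $\cS$ be the set of isomorphism classes of simple crystals $X$ of type $A_1^{(1)}$ such that
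\[
 X\otimes B^{1,s}\cong B^{1,s}\otimes X\qquad\text{for all }s\ge1 .
\]
A tuple $\X\in\cS^I$ defines an explicit permutation $T_\X$ of $\bL$, which replaces $t$. Our main result (Theorem \ref{thm:main}) says that for $n\ge2$ the set
\[
 \B^\X=\B^+\cap T_\X\B^-,\qquad
 \tf_i=(+\mathbf 1_{\alpha_i}),\qquad
 \te_0=T_\X\circ(+\mathbf 1_{\theta-\delta})\circ T_\X^{-1}
\]
is a simple crystal, and that every simple crystal is isomorphic to exactly one $\B^\X$. So the monoid of simple crystals is $\cS^n$, whatever the Dynkin diagram.

Taking $X_r=B^{1,s}$ and the other $X_j$ trivial gives the set in \eqref{eq:jang}, now for any node $r$. For minuscule $r$ the map $T_\X^{-1}$ agrees with $t^{-1}$ on this set, and we recover \eqref{eq:jang} (Theorem \ref{thm:KR}). On the other hand, $\cS$ is not commutative. Thus in every type the theorem covers crystals that are not tensor products of KR crystals (Proposition \ref{prop:exotic}).

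The main tool is an analog of the RSK correspondence, which attaches $n$ rigged partitions to an element of $\bL$. Such an analog in types $E_6$ and $E_7$, with $\ve_r^*$ as the length of a first row, was anticipated in \cite[Section 6.1]{Jang}. Ours has this property, although its target consists of rigged partitions rather than tableaux.

Several ideas come from earlier work. Lemma \ref{lem:rank2} rests on a special case of a formula of Morier-Genoud \cite{MG}. The use of convexity and of faces of type $A_1^{(1)}$ is modeled on Mirkovi\'c--Vilonen polytopes \cite{Kam,BKT}. Carriers come from box-ball systems \cite{TS,FOY}. Proposition \ref{prop:soliton} is a form of the linearization of these systems \cite{KOSTY}, and we prove it by the particle motion of \cite{War}.

We note three limitations. We do not treat non-simply-laced types. The set $\cS$ is given by a criterion in rank one, not by a list. Finally, our results concern abstract crystals: we do not claim that the new crystals come from modules, and we do not address the existence of crystal bases of KR modules (see \cite{NS}).

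Section \ref{sec:prelim} collects the background. Section \ref{sec:loop} introduces $\bL$. In Section \ref{sec:carrier} we realize a given simple crystal in $\bL$, and Section \ref{sec:rsk} contains the analog of RSK. The main theorem is proved in Section \ref{sec:main} and applied in Section \ref{sec:KR}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Crystals}
Let $\Phi^+$, $Q_+$, $P$ and $W$ be the positive roots, the positive root cone, the weight lattice and the Weyl group of $\g$, with $(\alpha,\alpha)=2$ for all roots. Put $\aI=I\cup\{0\}$, and let $\aW$ be the affine Weyl group. It acts on $P$ through $W$. We allow $n=1$ in Sections \ref{sec:prelim}--\ref{sec:rsk}. Write $(a)_+=\max(a,0)$.

Apart from $B(\infty)$ and its subsets, our crystals are \emph{seminormal}: $\ve_i$ and $\vp_i$ are the distances to the ends of the $i$-string. Their weights lie in $P$, where $\alpha_0$ is identified with $-\theta$. The operator $\tf_i$ acts on the left factor of $b\otimes b'$ exactly when $\vp_i(b)>\ve_i(b')$.

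A crystal is \emph{regular} if its restriction to each pair $\{i,j\}\subsetneq\aI$ is a disjoint union of highest weight crystals. Then $\aW$ acts on it, with $s_i$ reflecting the $i$-strings \cite{Kas94}. An element $b$ is \emph{extremal} if each $w\cdot b$ is at an end of its $i$-string for all $i$. A finite regular crystal is \emph{simple} of \emph{top weight} $\lambda$ if its weights lie in $\lambda-Q_+$, it has a unique element $u$ of weight $\lambda$, and all extremal elements lie in $\aW\cdot u$. Tensor products of simple crystals are simple \cite{AK}.

We write $B_s=\{0,\dots,s\}$ for the crystal $B^{1,s}$ of type $A_1^{(1)}$, in which $\tf_1z=\te_0z=z+1$. It is simple, and $B_s\otimes B_{s'}\cong B_{s'}\otimes B_s$ \cite{KMN}.

\subsection{PBW crystals}
For $w\in\aW$, let $\B(w)\subset B(\infty)$ be the crystal of $U_q^-(w)\subset U_q^-(\ag)$. A reduced word $(i_1,\dots,i_l)$ of $w$ identifies $\B(w)$ with $\Z_+^l$. The $k$-th coordinate is attached to the root $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. We use the following facts \cite{Lu,Sai}.
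\begin{itemize}
\item[(P1)] Appending zeros along a longer reduced word does not change the element. A $2$-term braid move swaps two coordinates. A $3$-term move acts by $(a,b,c)\mapsto(b+c-m,\,m,\,a+b-m)$, where $m=\min(a,c)$. Both preserve $\sum c_k\beta_k$.
\item[(P2)] The first coordinate is $\ve_{i_1}$, and $\tf_{i_1}$ adds $1$ to it.
\item[(P3)] If $\alpha_j$ is not among the $\beta_k$, then $\ve_j^*=0$ on $\B(w)$. If $\beta_l=\alpha_j$, then the last coordinate is $\ve_j^*$, and $\tf_j^*$ adds $1$ to it.
\end{itemize}

Let $Z$ be a seminormal $\mathfrak{sl}_2$-crystal. The \emph{tensor operator} on $Z\times\Z_+$ sends $(b,c)$ to $(\tf b,c)$ if $\vp(b)>c$, and to $(b,c+1)$ otherwise. Kashiwara's embedding $B(\infty)\to B(\infty)\otimes B_j$ into the product with an elementary crystal \cite[Theorem 2.2.1]{Kas93}, together with (P3), gives one more fact.
\begin{itemize}
\item[(P4)] If $v\alpha_i=\alpha_j$, then $\B(v)$ is a seminormal $\{j\}$-crystal, with the weights of $B(\infty)$, and $\tf_j$ is the tensor operator on $\B(vs_i)=\B(v)\times\Z_+$.
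\end{itemize}

\subsection{The carrier rule}
For $Z$ as above, define $\kappa:Z\times\Z_+\to\Z_+\times Z$ by
\[
 \kappa(b,c)=(c',b'),\qquad c'=\ve(b)+(c-\vp(b))_+,\qquad b'=\tf^{\,(\vp(b)-c)_+}b .
\]
We call $b$ the \emph{state}, $c$ the \emph{input} and $c'$ the \emph{output}. The map $\kappa$ is bijective, and its inverse is the same rule with $\te,\ve$ and $\tf,\vp$ interchanged. It turns the tensor operator into $(c',b')\mapsto(c'+1,b')$. We write $\kappa_i$ when the $i$-strings of a crystal are used. Then
\begin{equation}\label{eq:wt}
 s_i\wt(b')=\wt(b)+(c'-c)\alpha_i ,
\end{equation}
and for any element $a$ of a seminormal crystal with $\ve_i(a)=c$,
\begin{equation}\label{eq:tensor}
 \ve_i(b\otimes a)=c',\qquad \tf_i^{\max}(b\otimes a)=b'\otimes\tf_i^{\max}a .
\end{equation}

Suppose that $\{i,j\}$ is of type $A_1\times A_1$ or $A_2$. Let $B_{ij}(\infty)$ be the PBW crystal of the longest element of $\langle s_i,s_j\rangle$.

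\begin{lem}\label{lem:rank2}
Let $B$ be a disjoint union of highest weight $\{i,j\}$-crystals. Feed the coordinates of an element of $B_{ij}(\infty)$ successively into $\kappa_{i_1},\kappa_{i_2},\dots$. The resulting bijection $\kappa_{ij}:B\times B_{ij}(\infty)\to B_{ij}(\infty)\times B$ does not depend on the reduced word.
\end{lem}
\begin{proof}
For $a_0\in B(\mu)\subset B_{ij}(\infty)$, put $a_k=\tf_{i_k}^{\max}a_{k-1}$ and $c_k=\ve_{i_k}(a_{k-1})$. The last $a_k$ is the lowest weight element, so $\sum c_k\beta_k=\mu-\wt(a_0)$ by \eqref{eq:wt} with zero input. In these two types a Lusztig datum is determined by its weight and first coordinate. Hence $(c_k)$ is the Lusztig datum of $a_0$.

Now realize the input as $a\in B(\mu)$ with $\mu$ large. By \eqref{eq:tensor}, the output is the Lusztig datum of $b\otimes a$ in its connected component. The final state is the left factor of the lowest weight element of that component.
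\end{proof}

\section{Lusztig data arising from translations}\label{sec:loop}

\subsection{The set $\bL$}
Regard a real root $\beta=\alpha+k\delta$ as the affine function $x\mapsto(\alpha,x)+k$ on $\mathbb R\otimes P$, and put $\bar\beta=\alpha$ and $x_j=(\alpha_j,x)$. We identify $w\in\aW$ with the alcove on which all $w\alpha_i$ are positive.

If $\overline{w\alpha_i}\in\Phi^+$, we draw an \emph{edge} $e:w\to ws_i$, of \emph{type} $i$ and with \emph{root} $\beta_e=w\alpha_i$. Write $v\le w$ if there is a directed path from $v$ to $w$. This means that every hyperplane separating the two alcoves has $v$ on its positive side. The directed paths from $v$ to $w$ are then the reduced words of $v^{-1}w$. Any finite set of alcoves has a lower and an upper bound. A finite coset $w\langle s_i,s_j\rangle$ with $i\neq j$ is called a \emph{face}. It is a square or a hexagon, made of two directed paths from a source to a sink.

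\begin{df}
Let $\bL$ be the set of functions $c:\{\text{edges}\}\to\Z_+$ such that the values on the two paths of every face are related as in (P1), and the sums of $c$ along directed paths are bounded.
\end{df}

Take a directed path, from $v$ to $w$ say, on which $\sum c_e\bar\beta_e$ has maximal height. Then $c$ vanishes below $v$ and above $w$. Conversely, by (P1), any values on a directed path extend uniquely to such an element of $\bL$. Summing along the path, we write
\[
 \sum c_e\beta_e=|c|+(\deg c)\,\delta,\qquad |c|\in Q_+ .
\]
Let $\B^+_w$ consist of the elements that vanish below $w$, and $\B^-_w$ of those that vanish above $w$. Cutting a path at $w$, or at an edge $e:w\to w'$, gives
\[
 \bL=\B^-_w\times\B^+_w=\B^-_w\times\Z_+\times\B^+_{w'} .
\]
Let $\F_e$ add $1$ to the middle factor. We put $\B^\pm=\B^\pm_1$. The edges at the alcove $1$ are $1\to s_i$ with root $\alpha_i$ for $i\in I$, and $s_0\to1$ with root $\theta-\delta$. We denote their operators by $\F_i$ and $\F_0$.

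Translations by $P$ act on $\bL$. If $t$ is the translation by an antidominant weight, then $\B^+\cap t\B^-$ is the PBW crystal of $t$, that is, $\B(w)$ for the alcove $w=t(1)$. The set $\B^+\subset B(\infty)$ is the union of these crystals, and $\F_i=\tf_i$ on it for $i\in I$.

For $n=1$, the set $\bL$ is the set $\Y$ of finitely supported maps $y:\Z\to\Z_+$, where $y(k)$ is the value at the root $\alpha_1+k\delta$.

\subsection{Coordinates on $\bL$}
Fix an ordering $j_1,\dots,j_n$ of $I$. Consider the broken line from $(N,\dots,N)$ to $(-N,\dots,-N)$ that first decreases $x_{j_1}$, then $x_{j_2}$, and so on. A small generic translate of it defines a directed path $\gamma_N$ with $n$ \emph{legs}.

Given $(y_j)\in\Y^I$, take $N$ so large that the supports lie in $[2-N,N-2]$. On the leg that decreases $x_j$, put $y_j(k)$ on the edge with root $\alpha_j+k\delta$, and put $0$ on the other edges. This defines an element of $\bL$.

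\begin{prop}\label{prop:coord}
This element does not depend on $N$, and the resulting map $\Y^I\to\bL$ is bijective. Exchanging two consecutive nodes $i,j$ of the ordering changes only $y_i$ and $y_j$, and it changes them as in the root system of rank two on $\{i,j\}$. In particular, it changes nothing if $i$ and $j$ are not adjacent.
\end{prop}
\begin{proof}
Let $c\in\bL$ and $|c|=\sum\nu_j\alpha_j$. Put $\ell_w=\sum c_e\beta_e$, summed along a directed path from a sufficiently low alcove to $w$. This is an affine function whose slope is a lattice point of the box $\Pi=\sum_j[0,\nu_j]\alpha_j$. Let $f$ be equal to $\ell_w$ on each alcove $w$. Near the wall crossed by an edge $e$ leaving $w$, we have $f=\ell_w+c_e\min(\beta_e,0)$. So $f$ is concave, and $f=\min_w\ell_w$. Two functions $\ell_w$ with the same slope therefore coincide, and only finitely many occur.

We claim that the convex hull $\Pi'$ of the slopes is $\Pi$. Take a one-dimensional face of $\Pi'$, and a vector $\xi$ whose pairing with $\Pi'$ is minimal exactly on it. On a fixed ball translated far in the direction $\xi$, only slopes on that face occur. If the ball is large, the face is thus parallel to some $\alpha\in\Phi^+$. Inside the ball, $c$ vanishes off the hyperplanes of the roots $\alpha+k\delta$, is constant along each of them, and has a value $a>0$ on one of them. If $\alpha$ were a sum of two positive roots, we would find a hexagon carrying $(0,a,0)$ on both paths, contrary to (P1). So every one-dimensional face of $\Pi'$ is parallel to a simple root. Starting at a vertex, we can therefore maximize or minimize the coordinates one at a time without changing the others. Since $0$ and $|c|$ lie in $\Pi'$, the claim follows.

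Fix $K\subset I$ and a sign for each $j\notin K$. Consider the region where each $x_j$ with $j\notin K$ has that sign and large absolute value. There the minimum is attained only by slopes in the corresponding face of $\Pi$. To see this, compare any other slope with its projection to that face, which is a convex combination of vertices of $\Pi$. So on this region $f$ is a linear function plus a function of $(x_j)_{j\in K}$, and $c$ is pulled back from the root subsystem on $K$. The case $|K|=1$ gives surjectivity, and the case $|K|=2$ gives the assertion about orderings.

Finally, let $c$ be defined by $(y_j)$ on $\gamma_N$, and let $w$ lie on the $k$-th leg. The slope of $\ell_w$ has coefficient $\nu_j$ for $j$ before $j_k$, and $0$ for $j$ after $j_k$. So $\ell_w$ remains minimal when we decrease the former coordinates $x_j$ or increase the latter. At the two ends of the leg we may also move $x_{j_k}$ outward. Hence $c$ has the same values on $\gamma_{N'}$ for all $N'>N$. This gives independence of $N$ and injectivity.
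\end{proof}

Write $y_j^{\rm last}$ for the coordinate $y_j$ in an ordering that ends with $j$.

\begin{lem}\label{lem:last}
\mbox{}
\begin{enumerate}
\item $c\in\B^-$ if and only if $y_j^{\rm last}(k)=0$ for all $j\in I$ and $k\ge0$.
\item Use an ordering that ends with $j$. Suppose that a map of $\bL$ changes only the numbers $y_j(k)$ with $k\ge0$, by a rule depending only on these numbers. Then it has the form $1\times g$ on $\B^-\times\B^+$.
\end{enumerate}
\end{lem}
\begin{proof}
For large $N$, take an alcove $w$ on the last leg with $0<x_j<1$. Then $1\le w$, and the component of $c$ in $\B_w^+$ consists of the numbers $y_j(k)$, $k\ge0$, placed on that leg. This gives (2) and the ``only if'' part of (1).

If these numbers vanish, the component $c^+\in\B^+$ of $c$ lies in $\B(w)$. So $\ve_j^*(c^+)=\ve_0^*(c^+)=0$ by (P3). If this holds for all $j$, then $c^+$ is the highest element of $B(\infty)$.
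\end{proof}

\section{Simple crystals as subsets of $\bL$}\label{sec:carrier}

\subsection{Good edges}
Fix $\lambda\in P$ and a permutation $T$ of $\bL$ with $|Tc|=|c|$ for all $c$. We say that $T$ \emph{factors at $w$ through} a set $Z$ if
\[
 T=(1\times\Theta)(\Xi\times1)
\]
for some bijections $\Xi:\B_w^-\to\B_w^-\times Z$ and $\Theta:Z\times\B_w^+\to\B_w^+$. In this case $z\mapsto\Theta(z,0)$ identifies $Z$ with
\[
 Z_w=\B_w^+\cap T\B_w^- ,
\]
and then $\Xi$ and $\Theta$ are determined by $T$. For $b\in Z_w$ we put $\wt(b)=w^{-1}(\lambda-|b|)$.

\begin{df}
An edge $e:w\to w'$ of type $i$ is \emph{good} if $T$ factors at $w$ through a seminormal $\mathfrak{sl}_2$-crystal $Z$ such that $\vp(b)-\ve(b)=(\wt(b),\bar\alpha_i)$, and $\Theta$ turns the tensor operator on the first two factors of $Z\times\Z_+\times\B^+_{w'}$ into $\F_e$.
\end{df}

The last condition says that $\Theta(\kappa^{-1}\times1)$ commutes with adding $1$ to the factor $\Z_+$. So it is equivalent to
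\begin{equation}\label{eq:good}
 T=(1\times1\times\Theta')(1\times\kappa\times1)(\Xi\times1\times1)
\end{equation}
for a bijection $\Theta':Z\times\B^+_{w'}\to\B^+_{w'}$. Thus $T$ factors at $w'$ through the same set $Z$, and the identification $Z_w\cong Z_{w'}$ preserves weights by \eqref{eq:wt}.

Formula \eqref{eq:good} also shows that goodness is symmetric: we may reverse all edges, replace $T$ by $T^{-1}$, and interchange $\te$ and $\tf$. Applying the tensor operator to $(b,0,0)$, and using this symmetry, we get
\begin{equation}\label{eq:ops}
 \tf=\F_e\ \text{ on }Z_w,\qquad \te=T\F_eT^{-1}\ \text{ on }Z_{w'} .
\end{equation}
Here and below, an operator has the value $\mathbf 0$ exactly when the result leaves the set.

\begin{lem}\label{lem:face}
Suppose that the two first edges, or the two last edges, of a face with types $i,j$ are good. Then all its edges are good, and one regular $\{i,j\}$-crystal serves as $Z$ for all of them.
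\end{lem}
\begin{proof}
By symmetry we treat the first edges. Let $w$ be the source and $v$ the sink, so that $\B^+_w=B_{ij}(\infty)\times\B_v^+$. By \eqref{eq:ops}, the operators of $Z_w$ are restrictions of those of $B_{ij}(\infty)$. By \eqref{eq:good}, so are $\ve_i$ and $\ve_j$. Hence each nonempty fiber of $Z_w$ over $\B_v^+$ contains the highest element, with a dominant weight $\mu$. It is generated from that element by applying $\tf_k$ whenever $\vp_k>0$. The subset $B(\mu)\subset B_{ij}(\infty)$ has the same description. So $Z_w$ is regular.

By Lemma \ref{lem:rank2}, the bijection
\[
 \Theta(\kappa_{ij}^{-1}\times1):B_{ij}(\infty)\times Z_w\times\B_v^+\longrightarrow B_{ij}(\infty)\times\B_v^+
\]
commutes with $\tf_i$ and $\tf_j$ on the first factor. It therefore has the form $1\times\Theta'$. Writing $\kappa_{ij}$ along either path gives \eqref{eq:good} for every edge of the face.
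\end{proof}

\subsection{The carrier of a simple crystal}
Let $B$ be simple of top weight $\lambda$, and let $c\in\bL$. Place a state $b\in B$ at an alcove and move it along directed paths, applying $\kappa_i$ with input $c_e$ on each edge $e$ of type $i$. By Lemma \ref{lem:rank2}, the state $b_w$ at $w$ does not depend on the path, and the outputs $c'_e$ satisfy (P1). By \eqref{eq:wt}, crossing $e$ adds $(c'_e-c_e)\bar\beta_e$ to $w\wt(b_w)$. Since $B$ is finite, inputs and outputs all vanish above some alcove $w$. We claim that
\begin{equation}\label{eq:stable}
 \text{if inputs and outputs vanish above $w$, then } b_w=w^{-1}\cdot u .
\end{equation}
Indeed, put $a=w\cdot b_w$. For every edge $v\to vs_i$ above $w$ we have $b_v=v^{-1}\cdot a$ and $\ve_i(v^{-1}\cdot a)=0$. A group of translations of finite index acts trivially on $B$, and it moves any edge above $w$. So the last equality holds for all edges. Hence $a$ is extremal of dominant weight, and $a=u$. Conversely, if $a$ is extremal of dominant weight, then the states $w^{-1}\cdot a$ give zero output for zero input.

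Start with the state $v^{-1}\cdot u$ at an alcove $v$ with $c\in\B_v^+$, and let $T_Bc\in\bL$ be the output. It does not depend on $v$, and $|T_Bc|=|c|$ by \eqref{eq:stable}. We call $T_B$ the \emph{carrier} of $B$.

\begin{thm}\label{thm:realize}
The map $T_B$ is a permutation of $\bL$ for which all edges are good, with $Z=B$. We have $B\cong\B^+\cap T_B\B^-$, where
\begin{equation}\label{eq:model}
 \wt(c)=\lambda-|c|,\qquad \tf_i=\F_i\quad(i\in I),\qquad \te_0=T\F_0T^{-1}
\end{equation}
with $T=T_B$. In particular, $T_B$ determines $B$. Moreover, $T_{B\otimes B'}=T_BT_{B'}$.
\end{thm}
\begin{proof}
Running the carrier up to $w$ defines $\Xi$, and running it from $w$ defines $\Theta$. Both are inverted by running $\kappa^{-1}$ backward, using \eqref{eq:stable} and its mirror image. So \eqref{eq:good} holds for each edge, and \eqref{eq:ops} gives \eqref{eq:model}. The operators determine $\lambda$, because $(\lambda,\alpha_i)=\vp_i(u)$. The last formula follows from \eqref{eq:tensor} and the associativity of tensor products.
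\end{proof}

\subsection{Reduction to rank one}
For $j\in I$, let
\[
 X_j(B)=\{\,b\in B\mid\wt(b)\in\lambda-\Z\alpha_j\,\} .
\]
Put $\eta_1=\alpha_j$ and $\eta_0=\delta-\alpha_j$. For $\epsilon=0,1$, choose $w$ and $i$ with $w\alpha_i=\eta_\epsilon$, and let $\tf_\epsilon$ act on $X_j(B)$ as $w\tf_iw^{-1}$. This gives a seminormal crystal of type $A_1^{(1)}$.

\begin{prop}\label{prop:product}
The crystal $X_j(B)$ does not depend on the choices, and it is simple. For every ordering of $I$, the carrier $T_B$ acts on $\Y^I$ as $\prod_jT_{X_j(B)}$.
\end{prop}
\begin{proof}
The pairs $(w,i)$ correspond to the alcove walls lying in the hyperplane of $\eta_\epsilon$. Moving inside that hyperplane, we may assume that the two choices $w,w'$ lie in one face. Let $D$ be a component of $B$ for the two types of this face, so that $w\cdot D=w'\cdot D$. The pairing of the weight with $\sum_{k\ne j}\varpi_k$ is maximal on $X_j(B)$. So $w\cdot D\cap X_j(B)$, if nonempty, comes from a side or a vertex of the weight polygon of $D$. Its weights have multiplicity one, and it is a single string for either choice. This proves independence.

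Now run the carrier along a directed path whose inputs vanish unless $\bar\beta_e=\alpha_j$. Suppose that $w\wt(b_w)\in\lambda-\Z\alpha_j$. Write $w=vw_1$, where $v\in\langle s_{\eta_0},s_{\eta_1}\rangle$ and $w_1$ lies in the strip $0<x_j<1$, and put $a=w_1\cdot b_w\in X_j(B)$. Let $e$ be the next edge, of type $i$.

If $\bar\beta_e\ne\alpha_j$, then $\ve_i(b_w)=0$ for reasons of weight. The output is $0$, the state becomes $s_i\cdot b_w$, and $w_1$ becomes $w_1s_i$. So $a$ is unchanged. If $\bar\beta_e=\alpha_j$, then $w_1\alpha_i=\eta_\epsilon$ for some $\epsilon$. Now $w_1$ is unchanged, $v$ becomes $vs_{\eta_\epsilon}$, and $a$ evolves by $\kappa_\epsilon$. Thus along such a path $B$ acts as the carrier of $X_j(B)$.

An extremal element of $X_j(B)$ of dominant weight therefore gives zero output in $B$, and it equals $u$ by \eqref{eq:stable}. So $X_j(B)$ is simple. The last assertion follows by running the carrier along the legs of $\gamma_N$ for large $N$.
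\end{proof}

\section{An analog of the RSK correspondence}\label{sec:rsk}

\subsection{Rank one}
We view $y\in\Y$ as having $y(k)$ balls at the site $k$. The carrier $T_s=T_{B_s}$ moves $z_{k+1}$ balls from $k$ to $k+1$, where
\begin{equation}\label{eq:flow}
 z_{k+1}=\min(s-z_k,\,y(k)),\qquad z_k=0\ \text{ for }k\ll0 .
\end{equation}
Let $T_\infty$ move every ball one step to the right. These permutations commute by Theorem \ref{thm:realize}. We call the elements of the group they generate \emph{flows}. A given flow acts separately on groups of balls that are far enough apart. For $T_s$, one empty site between them suffices. We have $\deg T_sy\le\deg T_\infty y$, and
\begin{equation}\label{eq:short}
 \deg T_sy=\deg T_\infty y\iff T_sy=T_\infty y\iff y(k-1)+y(k)\le s\ \text{ for all }k .
\end{equation}

The \emph{block} $(m,d)$, of \emph{length} $m$ and degree $d$, consists of balls at the sites $\lfloor(d+l)/m\rfloor$ for $0\le l<m$. Its \emph{center} is $d/m$. An \emph{$m$-cluster} is a sum of blocks of length $m$ whose degrees differ pairwise by at least $2m$. Equivalently, it is a sum of blocks of length $m$ with at most $m$ balls on any two adjacent sites.

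On an $m$-cluster, $T_s$ acts by
\begin{equation}\label{eq:linear}
 (m,d)\longmapsto(m,\,d+\min(m,s)).
\end{equation}
Indeed, consecutive blocks start at least two sites apart. If they start exactly two sites apart, the second has at most as many balls on its first site as the first. So \eqref{eq:flow} moves the leftmost $\min(m,s)$ balls of each block.

Call $y$ \emph{sorted} if it is a sum of clusters whose lengths decrease strictly from left to right, with the centers of blocks in different clusters at distance at least $4$. A \emph{rigged partition} is a finite set of pairs $(m,d)\in\Z_{>0}\times\Z$ in which degrees with the same $m$ differ by at least $2m$.

\begin{prop}\label{prop:soliton}
There is a bijection from $\Y$ to the set of rigged partitions that sends a sorted element to its set of blocks and turns $T_s$ into \eqref{eq:linear} for $1\le s\le\infty$.
\end{prop}
\begin{proof}
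We first show that some flow sorts a given $y$. We use induction on $m=\max_k(y(k-1)+y(k))$, the case $m\le1$ being clear. By \eqref{eq:short}, flows preserve $m$.

Put $V=T_\infty^{-1}T_{m-1}$. From left to right, select greedily disjoint pairs of adjacent sites carrying $m$ balls. By \eqref{eq:flow}, $V$ moves one ball from the right site to the left site of each selected pair. These pairs still carry $m$ balls afterward. So under iteration of $V$ the number $p$ of selected pairs does not decrease, and it is eventually constant. From then on the last pair never moves to the right, and it stays in one place for at most $m$ steps.

The number $M$ of balls in or to the left of the last pair is then nonincreasing, hence eventually constant. During $l$ further steps, the sum of the positions of these balls drops by $pl$, while the last pair moves left by at least $l/m-1$. Letting $l\to\infty$ gives $M\le mp$. So these balls form an $m$-cluster, which moves off to $-\infty$. The remaining balls stay fixed and have a smaller value of $m$. Induction applies to them.

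The flow $V_1=T_\infty^{-1}T_1$ moves the center of a block of length $m$ by $1/m-1$. So it preserves sorted elements, acts on them according to \eqref{eq:linear}, and under iteration separates their clusters arbitrarily far. Suppose that $y$ and $Gy$ are both sorted for a flow $G$. Comparing $GV_1^ly$ with $V_1^lGy$ for large $l$ shows that their blocks are related according to \eqref{eq:linear}. The map on sorted elements therefore extends equivariantly to $\Y$. It is bijective, since a power of $V_1$ sorts any rigged partition.
\end{proof}

The lengths in the rigged partition of $y$ form a partition $\sh(y)$, the \emph{shape} of $y$. For a partition $\mu$, put $T_\mu=T_{\mu_1}T_{\mu_2}\cdots$.

\begin{lem}\label{lem:shape}
For $X\in\cS$, the carrier $T_X$ commutes with all flows and preserves shapes.
\end{lem}
\begin{proof}
It commutes with each $T_s$ by Theorem \ref{thm:realize}, and with $T_\infty$ by \eqref{eq:short}. By Proposition \ref{prop:soliton}, the $m$-clusters are the solutions of $T_\infty y=T_1^my$. So $T_X$ preserves $m$-clusters, and it preserves their number of balls. Since $X$ is finite, its state returns to the one in \eqref{eq:stable} after a bounded number of empty sites. Hence $T_X$ acts separately on clusters that are far apart, and it keeps them far apart. A flow brings any $y$ to this position.
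\end{proof}

\subsection{Change of ordering}

\begin{prop}\label{prop:A2}
Let $\g$ be of type $A_2$. Let $(y_1,y_2)$ and $(y_1',y_2')$ be the coordinates of $c\in\bL$ for the orderings $1,2$ and $2,1$, respectively. Then
\[
 y_1=T_{\sh(y_2')}\,y_1',\qquad y_2'=T_{\sh(y_1)}\,y_2 .
\]
\end{prop}
\begin{proof}
By symmetry it suffices to prove the first formula.

{\it Step 1.} Consider the directed path inside the strip $-k<x_1<1-k$. Record its values as balls on $\Z$: the value at $\alpha_2+l\delta$ goes to the site $2l+k$, and the value at $\theta+(l+k)\delta$ goes to the site $2l+k+1$. For $k\ll0$ we get the balls of $y_2'$, on the sites $2l+k$.

We pass to the next strip through the hexagons with roots $\alpha_2+l\delta$, $\theta+(l+k)\delta$, $\alpha_1+k\delta$, in decreasing order of $l$. On each of them, (P1) is the rule $\kappa$ for the string in which $\tf$ moves a ball from $2l+k$ to $2l+k+1$. So the whole passage is the rule $\kappa$, with input $y_1'(k)$ and output $y_1(k)$, for the tensor product of these strings.

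Explicitly, for increasing $l$ write $-$ for each ball at $2l+k+1$, and then $+$ for each ball at $2l+k$. Cancel pairs $+-$. Then $\tf$ moves the ball of the leftmost remaining $+$ one step to the right. The two parities of $k$ make the ball configurations into a crystal $\mathbf A$ of type $A_1^{(1)}$.

{\it Step 2.} Let $\Omega\subset\mathbf A$ consist of the configurations that have at most $m$ balls on any three consecutive sites and split into $p$ groups of $m$ balls, each lying within three consecutive sites. Counting the balls on odd sites in each group, from left to right, gives a map $\Omega\to B_m^{\otimes p}$. We claim that $\Omega$ is stable under both operators $\tf$, and that the map commutes with them and with $\ve$ and $\vp$.

We may assume that $k$ is even. A group starting at the site $a$ is alone on $a,a+1,a+2$, and its signs $-$ precede its signs $+$. The signs of two groups interleave only if they start at $a$ and $a+3$ with $a$ even. Let their occupation numbers be $(q_0,q_1,q_2)$ and $(q_3,q_4,q_5)$. The bound on three consecutive sites gives $q_3\le q_0$ and $q_2\le q_5$. So their word
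\[
 -^{q_1}+^{q_0}-^{q_3}+^{q_2}-^{q_5}+^{q_4}
\]
has the same reduction as $-^{q_1}+^{q_0+q_2}-^{q_3+q_5}+^{q_4}$, and all its signs $+$ from the site $a+2$ cancel.

Hence $\tf$ moves the leftmost even ball of the group chosen by the tensor product rule. This group stays within three sites. If the ball leaves the site $a'$, then $a'$ carried more balls than $a'+3$, since a sign $+$ at $a'$ survived. So the sites $a'+1,a'+2,a'+3$ carried fewer than $m$ balls, and the new configuration lies in $\Omega$. This proves the claim.

{\it Step 3.} The KR crystal $B^{2,s}$ of type $A_2^{(1)}$ is $B(s\varpi_2)$ as a $\g$-crystal \cite{KMN}. So it is simple, with $X_1$ trivial and $X_2=B_s$. By Proposition \ref{prop:product}, applying $T_s$ to $y_2'$ while fixing $y_1'$ does not change $y_1$. We may therefore assume that $y_2'$ is a sum of clusters that are as far apart as we wish.

Each cluster gives an element of a set $\Omega$. As long as the clusters stay at least three sites apart, Step 2 shows that the strip evolves as the carrier of $\bigotimes_aB_{\mu_a}$, where $\mu=\sh(y_2')$. Outside a range of $k$ that depends only on $y_1'$ and $\mu$, this carrier has zero input and output, and all balls advance together. Inside that range, each ball advances by at most one site per step. So the clusters do stay apart, and $y_1=T_\mu y_1'$.
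\end{proof}

For general $\g$, Propositions \ref{prop:coord} and \ref{prop:soliton} give a bijection from $\bL$ to the $I$-tuples of rigged partitions. This is our analog of RSK. By Proposition \ref{prop:A2}, the partitions
\[
 \sh_j(c)=\sh(y_j)\qquad(j\in I)
\]
do not depend on the ordering of $I$.

\section{Classification of simple crystals}\label{sec:main}

\subsection{The main theorem}
From now on $n\ge2$. For $\X=(X_j)\in\cS^I$, let $\lambda_j\in\Z_+$ be the top weight of $X_j$. Put
\[
 \lambda=\sum_j\lambda_j\varpi_j,\qquad T_\X=\prod_jT_{X_j}\ \text{ on }\bL=\Y^I,\qquad \B^\X=\B^+\cap T_\X\B^- .
\]

\begin{thm}\label{thm:main}
Let $\ag$ be of type $A_n^{(1)}$ $(n\ge2)$, $D_n^{(1)}$ or $E_n^{(1)}$.
\begin{enumerate}
\item For $\X\in\cS^I$, the map $T_\X$ does not depend on the ordering of $I$. The formulas \eqref{eq:model} with $T=T_\X$ make $\B^\X$ a simple crystal. It lies in the PBW crystal of a translation.
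\item Every simple crystal $B$ is isomorphic to $\B^\X$ for exactly one $\X\in\cS^I$, namely for $X_j=X_j(B)$.
\item $\B^\X\otimes\B^{\X'}\cong\B^{\X''}$, where $X_j''=X_j\otimes X_j'$.
\end{enumerate}
\end{thm}

The main step is the following construction.

\begin{prop}\label{prop:construct}
For each $j\in I$, let $U_j$ be a permutation of $\Y$ that commutes with all flows and preserves shapes. Suppose that the edge at the site $0$ is good for $U_j$ and some $\lambda_j$, with a finite crystal $Z^j$. Then $T=\prod_jU_j$ does not depend on the ordering of $I$, and it is the carrier of a simple crystal.
\end{prop}
\begin{proof}
Independence of the ordering follows from Propositions \ref{prop:coord} and \ref{prop:A2}. Each $U_j$ commutes with $T_\infty$. So $T$ commutes with translations, and all edges are good for $U_j$. We show that all edges are good for $T$ and $\lambda=\sum\lambda_j\varpi_j$.

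{\it Step 1. $T$ factors at the alcove $1$.}
For $j\in I$ and $k\ge0$, let $A_{j,k}$ add $1$ to $y_j(k)$, in an ordering that ends with $j$. By Lemma \ref{lem:last}(2), it acts only on the factor $\B^+$. So does $TA_{j,k}T^{-1}$, because $U_j$ factors at the cut before the site $0$.

By Lemma \ref{lem:last}(1), $\B^-\times\{0\}$ is the complement of the union of the images of the $A_{j,k}$. Hence $T(\B^-\times\{0\})=\B^-\times Z$ for some $Z\subset\B^+$. This defines $\Xi$. By induction on $|c|$, each $c\in\B^+$ equals $A\,0$ for a product $A$ of the $A_{j,k}$. If $\Xi h=(h',b)$, then $T(h,c)=TAT^{-1}(h',b)$. This has the form $(h',\Theta(b,c))$, as required.

{\it Step 2. If $T$ factors at $w$, then an edge $e:w\to ws_i$ with root $\alpha_j+k\delta$ is good.}
Use an ordering that begins with $j$. We take $N$ large enough for the finitely many elements considered at any one time. Let $e'$ be the edge on the first leg of $\gamma_N$ with the same root as $e$. Let $w'$ be its source and $i'$ its type. Then $w'\le w$, and $v=w'^{-1}w$ satisfies $v\alpha_i=\alpha_{i'}$. We have $\B_w^-=\B^-_{w'}\times\B(v)$. By (P4), $\F_{e'}$ is the tensor operator on $\B(v)\times\Z_+$, where $\Z_+$ records the value at $e$.

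The operator $\F_{e'}$ adds $1$ to $y_j(k)$. Since the edge at the site $k$ is good for $U_j$, the conjugate $T^{-1}\F_{e'}T$ is the tensor operator on $(Z^j\otimes\B(v))\times\Z_+$. Here the factor $Z^j$ is split off from $(y_j(l))_{l<k}$ by the map $\Xi$ of $U_j$. Thus it is the tensor operator for a string structure on the component in $\B_w^-$.

Let $b\in Z_w$ and $h=T^{-1}b\in\B_w^-$. For $c\in\B^+_w$, the element $T(h,c)=\Theta(b,c)$ lies in $\B^+_w$. Its component in $\B(v)$ is zero, so $\F_{e'}=\F_e$ on it. We obtain
\[
 \F_e\,T(h,c)=
 \begin{cases}
 T(\tf h,c)&\text{if }\vp(h)>c_e,\\
 T(h,\F_ec)&\text{otherwise.}
 \end{cases}
\]
Taking $c=0$ shows that $T\tf h=\F_eb\in Z_w$ if $\vp(h)>0$. If $\ve(h)>0$, then $\F_{e'}T\te h=b$, so $T\te h=\F_e^{-1}b\in Z_w$. Hence $Z_w$ is a union of strings with $\tf=\F_e$, independently of $N$, and the display is the condition on $\Theta$.

Finally, let $a$ be the component of $h$ in $\B(v)$, and let $m$ be its number of balls in $(y_j(l))_{l<k}$. The output of $U_j$ vanishes at these sites. So
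\[
 \vp(h)-\ve(h)=\lambda_j-2m-(|a|,\alpha_j)=(\lambda-|b|,\alpha_j).
\]

{\it Step 3. All edges of type $i\ne0$ are good, and $T$ factors at every alcove.}
Up to translation, such an edge is $w\to ws_i$ with $w\in W$. We use induction on the length of $w$. For $w=1$, apply Steps 1 and 2. Otherwise choose $l\in I$ with $ws_l$ shorter than $w$. The source of the face $w\langle s_i,s_l\rangle$ is shorter than $w$, so Lemma \ref{lem:face} applies. Every alcove is an endpoint of such an edge.

{\it Step 4. All edges of type $0$ are good.}
Let $e:w\to ws_0$, so that $\bar\beta_e=-w\theta$. We use induction on the height of this root. If it is simple, apply Steps 2 and 3. Otherwise write $\bar\beta_e=\alpha'+\alpha''$ with $\alpha',\alpha''\in\Phi^+$. The root $-w^{-1}\alpha'$ has pairing $1$ with $\theta$.

Let $W'$ be generated by the $s_l$ with $l\in I$ and $(\alpha_l,\theta)=0$. Every root with pairing $1$ with $\theta$ is $W'$-conjugate to a simple root. Indeed, one of minimal height in its orbit has pairing $\le0$ with all these $\alpha_l$. It then has pairing $1$ with some other $\alpha_i$, unless it is simple. Subtracting $\alpha_i$ would give a positive root of $W'$ having pairing $1$ with it, which is impossible.

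So $-w^{-1}\alpha'=x\alpha_i$ with $x\in W'$ and $i$ adjacent to $0$. The roots of the hexagon $wx\langle s_0,s_i\rangle$ have classical parts $\alpha'$, $\bar\beta_e$, $\alpha''$, and $wx\to wxs_0$ is one of its middle edges. The two first edges are good, by induction or by Step 3. Hence this middle edge is good.

We now pass from $wx$ to $w$ through squares of types $0,l$ with $s_l\in W'$. In each of them, both edges of type $l$ and one edge of type $0$ are good. These include the two first or the two last edges. By Lemma \ref{lem:face}, $e$ is good.

{\it Step 5.}
Put $B=Z_1$, with the operators \eqref{eq:model}. Apply Lemma \ref{lem:face} to the faces containing a given alcove or a given edge. It shows that $B$ is regular, and that the identification $Z_w\cong Z_{w'}$ along any edge respects all the operators. So $T$ is computed along any directed path by the rules $\kappa_i$ of $B$.

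Since the $Z^j$ are finite, there is $M$ such that each $U_j$ maps sequences supported in $k<0$ to sequences supported in $k<M$. By Lemma \ref{lem:last}(1), $B$ lies in the PBW crystal of the translation by $-M\sum_j\varpi_j$. So its weights have finite multiplicity. They form a $W$-stable subset of $\lambda-Q_+$, so $B$ is finite. Only the element $0$ has weight $\lambda$.

If $b\in B$ is extremal of dominant weight, then it gives zero output for zero input. So $b=\Theta(b,0)=0$. Hence $B$ is simple. For $c\in\B_v^+$, the state at $v$ has weight $v^{-1}\lambda$, and therefore $T=T_B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:realize} and Lemma \ref{lem:shape}, the maps $U_j=T_{X_j}$ satisfy the hypotheses of Proposition \ref{prop:construct}. This proves (1) and shows that the carrier of $\B^\X$ is $T_\X$. Then Theorem \ref{thm:realize} gives (3). Together with Proposition \ref{prop:product}, it also gives $X_j(\B^\X)\cong X_j$, which is the uniqueness in (2).

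Now let $B$ be simple, and put $U_j=T_{X_j(B)}$. By Theorem \ref{thm:realize} and Proposition \ref{prop:product}, it remains to show that $U_j$ commutes with every $T_s$.

Choose a node $i\in I$ adjacent to $j$. The map $T_B$ is $\prod_lU_l$ in both of two orderings that differ by exchanging $i$ and $j$. So Proposition \ref{prop:A2} gives
\[
 U_jT_{\sh(y)}=T_{\sh(U_iy)}U_j\qquad\text{for all }y\in\Y .
\]
Take for $y$ a block of length $s$. Then $U_jT_sU_j^{-1}=T_\mu$ for a partition $\mu$ of $s$. We argue by induction on $s$. If $\mu\ne(s)$, then $T_\mu$ commutes with $U_j$, and hence $T_s=T_\mu$. But $T_s$ moves an isolated ball by one site, while $T_\mu$ moves it by the number of parts of $\mu$. So $\mu=(s)$, as required. \qed

\section{Kirillov--Reshetikhin crystals and other simple crystals}\label{sec:KR}

\subsection{KR crystals}
Fix any $r\in I$ and $s\ge1$. Let $t$ be the translation by $-\varpi_r$, and let $\B^J=\B^+\cap t\B^-$. Write $\B^{J,s}$ for $\B^\X$, where $X_r=B_s$ and the other $X_j$ have one element.

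\begin{thm}\label{thm:KR}
\mbox{}
\begin{enumerate}
\item $\B^{J,s}=\{\,c\in\B^J\mid\ve_r^*(c)\le s\,\}$.
\item $\B^{J,s}$ is the unique simple crystal of top weight $s\varpi_r$ in which the weights $s\varpi_r-k\alpha_r$ $(0\le k\le s)$ have multiplicity one.
\item If $r$ is minuscule, then $\te_0c=c+\mathbf 1_\theta$ on $\B^{J,s}$. For every $c\in\B^J$, the number $\ve_r^*(c)$ is the largest part of $\sh_r(c)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The map $t$ acts as $T_\infty$ on $y_r$ and fixes the other $y_j$. By Lemma \ref{lem:last}(1), $\B^J$ is cut out of $\B^+$ by $y_j^{\rm last}(k)=0$ for $k\ge\delta_{jr}$. By \eqref{eq:flow}, $\B^{J,s}$ is cut out by the further condition $y_r^{\rm last}(0)\le s$. On $\B^J$ this number equals $\ve_r^*$, by (P3).

(2) For such a crystal $B$, the set $X_r(B)$ is a single string for both operators, so it is $B_s$. The other $X_j(B)$ have one element. Apply Theorem \ref{thm:main}.

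(3) Let $T=T_\X$, $c\in\B^{J,s}$ and $h=T^{-1}c\in\B^-$. The coefficient of $\alpha_r$ in any root is at most $1$, so $\deg th\le0$. Therefore
\[
 0\le\deg c=\deg Th\le\deg th\le0 .
\]
By \eqref{eq:short}, we get $c=th$, and all parts of $\sh_r(c)$ are at most $s$. Conversely, if $c\in\B^J$ and all these parts are at most $s$, then $T^{-1}c=t^{-1}c\in\B^-$. Thus
\[
 \B^{J,s}=\{\,c\in\B^J\mid\sh_r(c)_1\le s\,\},
\]
and $T^{-1}=t^{-1}$ on this set. Comparing with (1) for all $s$ gives the formula for $\ve_r^*$; the case $\ve_r^*=0$ is $c=0$. Also $\te_0=t\F_0t^{-1}$, which adds $1$ at the root $t(\theta-\delta)=\theta$.
\end{proof}

The KR module has the weight multiplicities in (2). So $\B^{J,s}\cong B^{r,s}$ whenever this module has a crystal pseudobase whose crystal is simple. This is known for all $r$ and $s$ in types $A$ and $D$ \cite{Oka}, and for $s=1$ \cite{Kas02}. It also holds for minuscule $r$, where $B^{r,s}$ is $B(s\varpi_r)$ as a $\g$-crystal. Thus Theorem \ref{thm:KR} contains \eqref{eq:jang}.

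By Theorem \ref{thm:main}(3), a tensor product of the crystals $\B^{J,s}$, with nodes $r_k$ and widths $s_k$, is again given by \eqref{eq:model}. In the RSK coordinates, its map $T$ is linear: it adds $\sum_{k:\,r_k=j}\min(m,s_k)$ to the degree of each pair $(m,d)$ at the node $j$.

\subsection{Simple crystals that are not tensor products of KR crystals}

\begin{prop}\label{prop:exotic}
For each $k\ge3$, there are an integer $a$ and an injective homomorphism $\pi\mapsto\tau_\pi$, from the symmetric group on $\{1,\dots,k-1\}$ to the permutations of $\Y$ commuting with all flows, such that each $T_1^a\tau_\pi$ is the carrier of an element of $\cS$. For $\pi\ne1$, the map $T_1^a\tau_\pi$ is not a flow.
\end{prop}

So $\cS$ is not commutative. If $X_j$ is one of these elements with $\pi\neq1$, then $\B^\X$ is not a tensor product of KR crystals.

\begin{proof}
We use the passage from currents to box-ball states (cf.~\cite{CS}) and the $10$-elimination of \cite{YYT}.

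{\it Step 1. Words.}
For $y\in\Y$ and $p\in\Z$, let $w_p\in\{0,1\}$ be the number $z_0$ in \eqref{eq:flow} when $T_1$ acts on $T_1^py$. Iterating the factorization of $T_1$ identifies $\Y$ with the words $(w_p)$ having finitely many letters $1$. Here $\B^-$ corresponds to the half $p\ge0$. The factor $\B^+$ corresponds to $w_{-1}\otimes w_{-2}\otimes\cdots$, and $\F_1$ corresponds to $\tf_1$. The map $T_1$ shifts words.

Match each $1$ with a later $0$ as parentheses. Then $\tf_1$ changes the rightmost unmatched $0$ of the half-word. By \eqref{eq:flow} at the site $0$, the map $T_\infty^{-1}$ exchanges the two letters of every matched pair.

{\it Step 2. The map $\tau=\tau_\pi$.}
Cut a word into its maximal alternating factors. Let $L_q$ be their lengths, and put $n_q=\lfloor(L_q-1)/2\rfloor$. Deleting all occurrences of $10$ at once leaves a word $w^-$ with one letter for each cut. So the gaps of $w^-$ correspond to the factors. The number of pairs deleted in the gap $q$ is $n_q+1$ if this gap lies inside an occurrence of $10$ in $w^-$, and it is $n_q$ otherwise. The same holds with $01$ in place of $10$, with the same word $w^-$.

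A \emph{motif} is an index $q$ such that
\[
 n_{q-1}=n_{q+2}=0,\qquad n_q,\,n_{q+1}\ge1,\qquad n_q+n_{q+1}=k .
\]
At each motif, let $\tau$ replace $(n_q,n_{q+1})$ by $(\pi(n_q),k-\pi(n_q))$, by moving pairs between the two gaps. The set of motifs does not change, so $\pi\mapsto\tau_\pi$ is an injective homomorphism. Each motif is detected and modified within a window of bounded length.

{\it Step 3. Flows.}
Clearly $\tau$ commutes with $T_1$. Exchanging matched letters turns the occurrences of $10$ into exactly the occurrences of $01$ in the new word, and it acts on $w^-$ by the same rule. So it preserves the $n_q$. Hence $\tau$ also commutes with $T_\infty$.

Using $T_1$ and $T_\infty$, we may assume that $y$ is sorted and supported on negative sites. Then a block $(m,d)$ contributes a run of letters $1$ at $-d-m\le p<-d$. A run with $m\ge2$ is separated from all other runs by at least two letters $0$. So all motifs come from the $1$-cluster. Thus $\tau$ changes only the degrees of the pairs $(1,d)$, by a rule that commutes with shifting these degrees simultaneously. By Proposition \ref{prop:soliton}, $\tau$ preserves shapes and commutes with all flows. For $\pi\ne1$ it changes some differences of these degrees, which no flow does.

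{\it Step 4. Goodness.}
Take $a$ large compared with the windows. Write $\tau=\tau'\tau''$, where $\tau'$ treats the motifs $q$ for which the letter of $w^-$ before the gap $q$ has position less than $a/2$. Then $\tau'$ involves only positions $p<a$, and $\tau''$ only positions $p\ge0$.

On the half-word $p<a$, the operator $\tf_1$ changes an unmatched letter and keeps all matched pairs. So it preserves the deleted pairs and the occurrences of $10$ in $w^-$. It therefore commutes with $\tau'$.

Now $T_1^a\tau$ factors through $Z=B_1^{\otimes a}$. The map $\Xi$ applies $\tau''$ to the half-word $p\ge0$ and splits off its first $a$ letters. The map $\Theta$ attaches these letters to the half-word $p<0$ and applies $\tau'$. It turns the tensor operator into $\F_1$. Since $\tau''$ preserves the number of letters $1$, the weight condition holds with top weight $a$. So the edge at the site $0$ is good.

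Apply Proposition \ref{prop:construct} with $U_j=T_1^a\tau$ at one node and the identity at the others. For the resulting crystal $B$, Theorem \ref{thm:main} gives $X_j(B)\in\cS$. Its carrier is $T_1^a\tau$ by Proposition \ref{prop:product}.
\end{proof}

\end{document}
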